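\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand\NN{\mathbb{N}}
\newcommand\KK{\mathbb{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\hh{\mathsf{h}}
\newcommand\ee{\mathsf{e}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\se}{se}

\title[Jacobi--Trudi formulas with arbitrary flags]{Jacobi--Trudi formulas for hybrid Grothendieck polynomials with arbitrary flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

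\begin{document}

\begin{abstract}
Kim proved two Jacobi--Trudi formulas for flagged refined dual stable Grothendieck polynomials under monotonicity conditions on the flags. We remove these conditions: each unit by which they fail adds one explicit row and column to the determinant. We also extend both formulas to the hybrid Grothendieck polynomials of Guo, Kang, and Liu, which count set-valued reverse plane partitions, and we deduce a Weyl-type formula. This answers a question of those authors. The Jacobi--Trudi formulas are proved for a generating function with six families of parameters that also contains the refined canonical stable Grothendieck polynomials and their duals. They follow from a formula that allows arbitrary lower and upper bounds in every cell.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobi--Trudi formulas for skew Schur functions read
\[
s_\lm(x)=\det\bigl(h_{\lambda_i-\mu_j-i+j}(x)\bigr),\qquad
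s_{\lambda'/\mu'}(x)=\det\bigl(e_{\lambda_i-\mu_j-i+j}(x)\bigr).
\]
Gessel and Wachs (see \cite{Wachs}) extended them to tableaux whose $i$th row or column has its entries in an interval $(\alpha_i,\beta_i]$, provided that the \emph{flags} $\alpha$ and $\beta$ satisfy a monotonicity condition. For straight shapes, Proctor and Willis \cite{PW} determined which upper row bounds allow the usual lattice path proof.

Replacing tableaux by reverse plane partitions leads to the dual stable Grothendieck polynomials of Lam and Pylyavskyy \cite{LP} and to their refinement $\widetilde g_\lm(x;t)$ by Galashin, Grinberg, and Liu \cite{GGL}. Let $\mu\subseteq\lambda$ be partitions with at most $n$ parts and let $\alpha,\beta\in\NN^n$. For $\eps\in\{0,1\}$ consider the condition
\begin{equation}\tag{M$_\eps$}
\alpha_i\le\alpha_{i+1}+\eps\quad\text{and}\quad\beta_i\le\beta_{i+1}+\eps\quad\text{whenever }\mu_i<\lambda_{i+1}.
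\end{equation}
Write $X_{(p,q]}=\sum_{p<k\le q}x_k$, $T_i=\sum_{1\le p\le i}t_p$, and $W_i=\sum_{1\le p\le i}w_p$. The remaining notation is explained in Section~\ref{sec:prelim}.

\begin{thm}[{Kim \cite[Theorem 1.4]{Kim}}]\label{thm:kim}
Under $(\mathrm M_0)$ and $(\mathrm M_1)$, respectively,
\begin{align*}
\widetilde g_\lm^{\row(\alpha,\beta)}(x;t)&=\det\bigl(h_{\lambda_i-\mu_j-i+j}[X_{(\alpha_j,\beta_i]}+T_{i-1}-T_{j-1}]\bigr)_{1\le i,j\le n},\\
\widetilde g_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t)&=\det\bigl(e_{\lambda_i-\mu_j-i+j}[X_{(\alpha_j,\beta_i]}+T_{\lambda_i-1}-T_{\mu_j}]\bigr)_{1\le i,j\le n}.
\end{align*}
\end{thm}

Hwang, Jang, Kim, Song, and Song \cite{HJKSS} proved such formulas for the refined canonical stable Grothendieck polynomials and their duals, extending also a formula of Matsumura \cite{Mat}. Adilzhan and Yeliussizov \cite{AY1,AY2} found ribbon decomposition determinants for both families. All of these results assume some form of monotonicity of the flags.

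Guo, Kang, and Liu \cite{GKL} introduced the \emph{hybrid Grothendieck polynomials} $G_\lm(x;t;w)$, which count set-valued reverse plane partitions. They become $\widetilde g_\lm$ at $w=0$ and refined stable Grothendieck polynomials at $t=0$. Their flagged versions are studied in \cite{Kundu}. Problem~6.3 of \cite{GKL} asks whether they have Weyl-type or Jacobi--Trudi-type formulas, already for constant sequences $t$ and $w$.

In this paper we answer that question and remove the condition $(\mathrm M_\eps)$. A \emph{strip} is a tuple $a=(i_a;\mu_a,\lambda_a;\alpha_a,\beta_a)$. It stands for the cells $(i_a,j)$ with $\mu_a<j\le\lambda_a$, together with the allowed letters $\alpha_a<k\le\beta_a$. Row $i$ is the strip $(i;\mu_i,\lambda_i;\alpha_i,\beta_i)$, which we denote by $i$. For two strips $a,b$, put $d=\lambda_a-\mu_b-i_a+i_b$ and
\begin{align*}
\hh(a,b)&=\sum_{r\ge0}(-1)^rh_r[W_{i_b}-W_{i_a-1}]\,h_{d+r}[X_{(\alpha_b,\beta_a]}+T_{i_a-1}-T_{i_b-1}],\\
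\ee(a,b)&=\sum_{r\ge0}h_r[W_{\lambda_a}-W_{\mu_b}]\,e_{d+r}[X_{(\alpha_b,\beta_a]}+T_{\lambda_a-1}-T_{\mu_b}].
\end{align*}
Our first result reduces to Theorem~\ref{thm:kim} at $w=0$.

\begin{thm}\label{thm:hybrid}
Under $(\mathrm M_0)$ and $(\mathrm M_1)$, respectively,
\begin{align*}
G_\lm^{\row(\alpha,\beta)}(x;t;w)&=\prod_{i=1}^n\prod_{\alpha_i<k\le\beta_i}(1+w_ix_k)\cdot\det\bigl(\hh(i,j)\bigr)_{1\le i,j\le n},\\
G_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t;w)&=\det\bigl(\ee(i,j)\bigr)_{1\le i,j\le n}.
\end{align*}
\end{thm}

\begin{cor}\label{cor:weyl}
If $\lambda$ has at most $n$ parts, then $G_\lambda(x_1,\dots,x_n;t;w)$ equals
\[
\frac{\prod_{i,k=1}^n(1+w_ix_k)\prod_{1\le p<q\le n}(1+t_pw_q)}{\prod_{1\le k<l\le n}(x_k-x_l)}
\det\Bigl(\sum_{r\ge0}(-1)^rh_r[W_n-W_{i-1}]\,h_{\lambda_i+n-i+r}[x_k+T_{i-1}]\Bigr)_{i,k=1}^n.
\]
\end{cor}

Now let the flags be arbitrary. We may assume that $\lm$ has no empty row, since an empty row splits the shape into independent parts. We may also assume that the flags are \emph{feasible}, meaning that some filling obeys them, since otherwise the polynomial is zero. For each $i<n$ with $\mu_i<\lambda_{i+1}$, we record the failure of $(\mathrm M_\eps)$ by strips with one cell and one letter:
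\begin{align*}
&\text{\emph{left defects}}&&(i;\,\mu_i,\mu_i+1;\,k-1,k),&&\alpha_{i+1}+\eps<k\le\alpha_i,\\
&\text{\emph{right defects}}&&(i+1;\,\lambda_{i+1}-1,\lambda_{i+1};\,k-1,k),&&\beta_{i+1}<k\le\beta_i-\eps.
\end{align*}
Let $\Delta_\eps$ be the set of all defects, and let $\cS_\eps$ consist of the $n$ rows and the defects.

To each cell $(i,j)$ we attach two \emph{times}, $(j,0,-i)$ and $(j,1,-i)$, and we order times lexicographically. Row $i$ \emph{starts} at $(\mu_i+1,0,-i)$ and \emph{ends} at $(\lambda_i,1,-i)$. A left defect starts and ends at the start of its row, and a right defect starts and ends at the end of its row. We write $b\to a$ if $\alpha_b<\beta_a$ and $b$ starts no later than $a$ ends. Let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise. The following theorem is new even for $w=0$.

\begin{thm}\label{thm:arbitrary}
Let $\lm$ have $n$ nonempty rows. For all feasible flags $\alpha,\beta\in\NN^n$,
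\begin{align*}
G_\lm^{\row(\alpha,\beta)}(x;t;w)&=\frac{\prod_{a\in\cS_0}\prod_{\alpha_a<k\le\beta_a}(1+w_{i_a}x_k)}{\prod_{a\in\Delta_0}x_{\beta_a}}\det\bigl(\chi(b\to a)\,\hh(a,b)\bigr)_{a,b\in\cS_0},\\
G_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t;w)&=\frac{1}{\prod_{a\in\Delta_1}x_{\beta_a}}\det\bigl(\chi(b\to a)\,\ee(a,b)\bigr)_{a,b\in\cS_1}.
\end{align*}
\end{thm}

We prove both theorems for a weight with six families of parameters, for which the row and column formulas are cases of a single statement. That statement comes from Theorem~\ref{thm:bounds}, which allows a lower and an upper bound in every cell. If the lower bounds lie on the northwest rim and the upper bounds on the southeast rim, it gives a single $n\times n$ determinant. This covers arbitrary row and column flags imposed simultaneously. Each further bound costs one auxiliary variable, and the result is then a sum of coefficients of a determinant. We do not know whether these variables can be avoided, and we do not treat ribbon decompositions.

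As in \cite{Kim}, we build a filling column by column, but we encode partial fillings as exterior products of rational functions. The passage from exterior products to determinants is the standard free-fermion argument, used for Grothendieck polynomials in \cite{IMS}, for example. The defects play the role of the extra paths that block vertices in lattice path arguments. The auxiliary variables are modeled on those in the multi-time formulas of Johansson and Rahman \cite{JR}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we state the general theorems and derive the results above. Sections~\ref{sec:bounds} and~\ref{sec:flags} contain the proofs of the general theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}
Let $\NN=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$. The skew shape $\lm$ consists of the cells $(i,j)$ with $\mu_i<j\le\lambda_i$, drawn in matrix coordinates. A \emph{set-valued reverse plane partition}, or simply a \emph{filling}, assigns to each cell a finite nonempty set $R(i,j)$ of positive integers, called \emph{letters}, such that
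\[
\max R(i,j)\le\min R(i,j+1),\qquad\max R(i,j)\le\min R(i+1,j)
\]
whenever these cells lie in $\lm$. It obeys the \emph{row flags} $\alpha,\beta$ if $R(i,j)\subseteq(\alpha_i,\beta_i]$ for all cells, and the \emph{column flags} $\alpha,\beta$ if $R(i,j)\subseteq(\alpha_j,\beta_j]$ for all cells. Row flags are feasible if and only if
\begin{equation}\label{eq:feasible}
\alpha_j<\beta_i\quad\text{whenever }j\le i\text{ and }\mu_j<\lambda_i.
\end{equation}
Necessity follows by comparing the cells $(j,\mu_j+1)$ and $(i,\lambda_i)$. For sufficiency, put the letter $1+\max\{\alpha_j:j\le i,\ \mu_j<r\}$ in the cell $(i,r)$.

\subsection{Flagged generating functions}
We use parameters $x_k,y_k$ for letters, $t_i,w_i$ for rows, and $s_j,v_j$ for columns. For $k\in R(i,j)$, let
\[
\bar x=\begin{cases}t_i&\text{if }k\in R(i+1,j),\\x_k&\text{otherwise,}\end{cases}\qquad
\bar y=\begin{cases}s_{j-1}&\text{if }k\in R(i,j-1),\\y_k&\text{otherwise,}\end{cases}
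\]
where cells outside $\lm$ contain no letters. Define
\begin{equation}\label{eq:wt}
\wt(R)=\prod_{(i,j)\in\lm}(w_i+v_j)^{|R(i,j)|-1}\prod_{k\in R(i,j)}\frac{\bar x+\bar y}{(1-v_j\bar x)(1-w_i\bar y)}.
\end{equation}
Let $Z_\lm^{\row(\alpha,\beta)}$ and $Z_\lm^{\col(\alpha,\beta)}$ be the sums of $\wt(R)$ over the fillings that obey the row flags and the column flags, respectively.

For $y=s=v=0$, the weight has a factor $x_k$ for each column containing $k$, a factor $t_i$ for each pair of cells $(i,j),(i+1,j)$ sharing a letter, and a factor $w_i^{|R(i,j)|-1}$ for each cell. This is the weight of \cite{GKL}. We denote the resulting polynomials by $G_\lm^{\row(\alpha,\beta)}(x;t;w)$ and $G_\lm^{\col(\alpha,\beta)}(x;t;w)$. Setting also $w=0$ gives the polynomials $\widetilde g$ of Theorem~\ref{thm:kim}.

\begin{lem}\label{lem:transpose}
The exchange $x\leftrightarrow y$, $t\leftrightarrow s$, $w\leftrightarrow v$ turns $Z_\lm^{\row(\alpha,\beta)}$ into $Z_{\lambda'/\mu'}^{\col(\alpha,\beta)}$.
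\end{lem}
\begin{proof}
The cells containing a letter $k$ form a skew shape. Consider one of its connected components. The numerators $\bar x+\bar y$ in this component are $x_k+y_k$ once, $t_i+y_k$ for any two consecutive rows $i,i+1$, $x_k+s_j$ for any two consecutive columns $j,j+1$, and $t_i+s_j$ for each $2\times2$ square with top left cell $(i,j)$. The denominators are $1-v_jx_k$ for each column, $1-w_iy_k$ for each row, and $1-v_jt_i$ or $1-w_is_j$ for each vertical or horizontal domino with first cell $(i,j)$. Transposing the filling has the same effect on this list, and on the factors $w_i+v_j$, as the stated exchange.
\end{proof}

\subsection{Plethystic substitution and residues}
For sums of variables $A=\sum a_i$ and $B=\sum b_i$, we have
\[
\sum_r h_r[A-B]z^r=\frac{\prod(1-b_iz)}{\prod(1-a_iz)},\qquad
\sum_r e_r[A-B]z^r=\frac{\prod(1+a_iz)}{\prod(1+b_iz)},
\]
and $h_r=e_r=0$ for $r<0$.

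From now on $\eps\in\{0,1\}$ is fixed. \emph{If $\eps=1$, we set $x_k=t_i=0$ for all $k$ and $i$.} The remaining parameters are independent indeterminates, and $\KK$ is the field that they generate over $\mathbb Q$. We call the elements $x_k$ and $t_i$ of $\KK$ the \emph{inner points}. Partial fractions give
\[
\KK(z)=\cO\oplus\cP,
\]
where $\cO$ is the ring of rational functions with no pole at an inner point, and $\cP$ is the space of rational functions that vanish at infinity and have poles only at inner points. The polynomials $z+y_k$, $z+s_j$, $1+w_iz$, and $1-v_jz$ are units of $\cO$. Let $\Res f$ be the sum of the residues of $f$ at the inner points. It vanishes on $\cO$. It also vanishes on products of two elements of $\cP$, since they are $O(z^{-2})$ at infinity.

For strips $a,b$, let $I_{ab}(z)$ be the product
\[
\frac{\prod_{p<i_b}(z-t_p)}{\prod_{p<i_a}(z-t_p)}\cdot
\frac{\prod_{p<i_a}(1+w_pz)}{\prod_{p\le i_b}(1+w_pz)}\cdot
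\frac{\prod_{r<\lambda_a}(z+s_r)}{\prod_{r\le\mu_b}(z+s_r)}\cdot
\frac{\prod_{r\le\mu_b}(1-v_rz)}{\prod_{r\le\lambda_a}(1-v_rz)}\cdot
\prod_{\alpha_b<k\le\beta_a}\frac{z+y_k}{z-x_k},
\]
where all indices are positive. Let $H(a,b)$ be the coefficient of $z^{-1}$ when $I_{ab}$ is expanded as a power series in the parameters. For small complex parameters this is $\frac1{2\pi\mathrm i}\oint_{|z|=1}I_{ab}\,dz$. If $\mu_b<\lambda_a$, there is no pole at any $-s_r$, and therefore
\begin{equation}\label{eq:HRes}
H(a,b)=\Res I_{ab}.
\end{equation}

\section{Main results}\label{sec:main}

Except in the proofs of Theorem~\ref{thm:hybrid} and Corollary~\ref{cor:weyl}, we assume from now on that $\mu_i<\lambda_i$ for all $i\in[n]$. For a strip $a$, put
\[
C_a=\prod_{\alpha_a<k\le\beta_a}\frac{1+w_{i_a}x_k}{1-w_{i_a}y_k}\prod_{\mu_a<r<\lambda_a}\frac1{1-w_{i_a}s_r}.
\]
If $a$ is a defect with cell $(i,j)$ and letter $k$, then \eqref{eq:HRes} gives
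\begin{equation}\label{eq:Haa}
H(a,a)=\frac{x_k+y_k}{(1+w_ix_k)(1-v_jx_k)}\ne0.
\end{equation}

\begin{thm}\label{thm:Z}
For all feasible flags $\alpha,\beta\in\NN^n$,
\[
Z_\lm^{\row(\alpha,\beta)}=\frac{C_1\cdots C_n}{\prod_{a\in\Delta_\eps}H(a,a)}\det\bigl(\chi(b\to a)\,H(a,b)\bigr)_{a,b\in\cS_\eps}.
\]
\end{thm}

\begin{thm}\label{thm:Zmono}
For all flags satisfying $(\mathrm M_\eps)$, feasible or not,
\[
Z_\lm^{\row(\alpha,\beta)}=C_1\cdots C_n\det\bigl(H(i,j)\bigr)_{1\le i,j\le n}.
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:hybrid} and~\ref{thm:arbitrary}]
After clearing denominators, Theorems~\ref{thm:Z} and~\ref{thm:Zmono} are identities of power series, so we may specialize them. For the row formulas take $\eps=0$ and $y=s=v=0$. Then $H(a,b)$ becomes $\hh(a,b)$. For the column formulas take $\eps=1$ and $w=0$, and rename $y,s,v$ as $x,t,w$. Then $C_a=1$, the entry $H(a,b)$ becomes $\ee(a,b)$, and the left side becomes $G_{\lambda'/\mu'}^{\col(\alpha,\beta)}$ by Lemma~\ref{lem:transpose}.

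It remains to allow empty rows in Theorem~\ref{thm:hybrid}. If $i>j$ and $\lambda_i\le\mu_j$, then $\hh(i,j)=\ee(i,j)=0$. Indeed, the first factor of the summand vanishes for $r>i-1-j$ and for $r>\mu_j-\lambda_i$, respectively, and for the other $r$ we have $d+r<0$. Hence an empty row $i$ makes the matrix block triangular. Its own block is $\hh(i,i)=\prod_{\alpha_i<k\le\beta_i}(1+w_ix_k)^{-1}$ or $\ee(i,i)=1$. The other blocks belong to the parts of the shape above and below it, with the indices of the parameters shifted accordingly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
Apply Theorem~\ref{thm:hybrid} with $\mu=\alpha=(0^n)$ and $\beta=(n^n)$. Then $\hh(i,j)$ is the coefficient of $z^{-1}$ in $\varphi_i(z)P_j(z)/\prod_{k=1}^n(z-x_k)$, where
\[
\varphi_i(z)=\frac{z^{\lambda_i+n-1}}{\prod_{p<i}(z-t_p)\prod_{i\le q\le n}(1+w_qz)},\qquad
P_j(z)=\prod_{p<j}(z-t_p)\prod_{j<q\le n}(1+w_qz).
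\]
Since $\deg P_j<n$, only the part $\varphi_i^+$ of $\varphi_i$ with nonnegative powers of $z$ contributes. Thus
\[
\hh(i,j)=\sum_{k=1}^n\frac{\varphi_i^+(x_k)P_j(x_k)}{\prod_{l\ne k}(x_k-x_l)},
\]
and $\varphi_i^+(x_k)$ is the $(i,k)$ entry in the corollary. The determinant $\det(P_j(x_k))$ is a multiple of $\prod_{k<l}(x_l-x_k)$ by a factor free of $x$. Setting $x_k=t_k$ makes the matrix triangular and shows that this factor is $\prod_{p<q}(1+t_pw_q)$. Multiplying the determinants finishes the proof.
\end{proof}

\begin{remark}
The defects cannot be ignored. Let $\lambda=(1,1)$, $\mu=\alpha=(0,0)$, $\beta=(2,1)$, and $w=0$. There is one filling, of weight $t_1x_1$, while the first determinant in Theorem~\ref{thm:kim} equals $t_1(x_1+x_2)-x_2^2$. There is one defect, $(2;0,1;1,2)$, and Theorem~\ref{thm:arbitrary} gives
\[
\frac1{x_2}\det\begin{pmatrix}x_1+x_2&h_2[x_1+x_2-t_1]&x_2^2-t_1x_2\\1&x_1&0\\1&x_1+x_2&x_2\end{pmatrix}=t_1x_1.
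\]
\end{remark}

\begin{remark}
For $y=s=t=0$, the right side of Theorem~\ref{thm:Zmono} is the determinant in \cite[Theorem~1.4]{HJKSS} for the row-flagged refined canonical stable Grothendieck polynomial with parameters $(v,-w)$. For $y=v=w=0$, it is the determinant for the dual polynomial with parameters $(-s,t)$. Lemma~\ref{lem:transpose} gives the two column-flagged determinants there.
\end{remark}

We now turn to bounds on individual cells. Let $A$ and $B$ be $\NN$-valued functions, each defined on some set of cells of $\lm$. We require only that $A$ be defined on the first cell and $B$ on the last cell of each row, and we put $\alpha_i=A(i,\mu_i+1)$ and $\beta_i=B(i,\lambda_i)$. Let $Z_\lm^{A,B}$ be the sum of $\wt(R)$ over the fillings with $\min R(c)>A(c)$ and $\max R(c)\le B(c)$ wherever these bounds are defined. Set
\begin{gather*}
\Phi(i,j,k)=\frac{\prod_{p<i}(z-t_p)}{\prod_{p\le i}(1+w_pz)}\prod_{r\le j}(1-v_rz)\prod_{r<j}\frac{1-w_is_r}{z+s_r}\prod_{l\le k}\frac{(z-x_l)(1-w_iy_l)}{(z+y_l)(1+w_ix_l)},\\
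\Psi(i,j,k)=\frac{1+w_iz}{1-v_jz}\,\Phi(i,j,k),\qquad
\ell_{i,j,k}(f)=\Res\frac{f}{(1+w_iz)\Phi(i,j,k)}.
\end{gather*}
To a strip $a$ we attach a rational function and a linear functional,
\[
f_a=\frac{\Phi(i_a,\mu_a+1,\alpha_a)}{1-v_{\mu_a+1}z},\qquad\ell_a=\ell_{i_a,\lambda_a,\beta_a}.
\]
For a cell $c=(i,j)$, let
\[
\nw(c)=|\{i'<i:(i',j-1)\in\lm\}|,\qquad\se(c)=|\{i'>i:(i',j+1)\in\lm\}|.
\]
Let $\eta_c$ be a new variable if $\nw(c)>0$, and let $\eta_c=0$ otherwise. Define $\theta_c$ in the same way using $\se(c)$. Each bound gives a linear operator on $\KK(z)$, with scalars extended by these variables:
\begin{itemize}
\item $L_c$ is $1$ on $\Psi(i,j,A(c))\cO$ and $\eta_c$ on $\Psi(i,j,A(c))\cP$; its time is $(j,0,-i)$;
\item $U_c$ is $1$ on $\Phi(i,j,B(c))\cP$ and $\theta_c$ on $\Phi(i,j,B(c))\cO$; its time is $(j,1,-i)$.
\end{itemize}
If $\lambda_i\le\mu_j$, let $Q_{ij}=0$. Otherwise obtain $Q_{ij}$ from $f_j$ by applying, in order of time, all operators from the start of row $j$ to the end of row $i$ inclusive, and then $\ell_i$. The projection onto $\cP$ is a sum of principal parts, so $Q_{ij}$ is an iterated residue of explicit products.

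\begin{thm}\label{thm:bounds}
For arbitrary $A$ and $B$, the sum $Z_\lm^{A,B}$ is obtained from $\det(Q_{ij})_{1\le i,j\le n}$ by deleting every monomial whose degree in some $\eta_c$ exceeds $\nw(c)$ or whose degree in some $\theta_c$ exceeds $\se(c)$, and then setting the variables $\eta_c,\theta_c$ equal to $1$.

In particular, suppose that $A$ is defined only on cells $(i,j)$ with $(i-1,j-1)\notin\lm$, and $B$ only on cells $(i,j)$ with $(i+1,j+1)\notin\lm$. Then $Z_\lm^{A,B}=\det(Q_{ij})_{1\le i,j\le n}$.
\end{thm}

\section{A proof of the formula for arbitrary bounds}\label{sec:bounds}

We work in the exterior algebra $\Lambda V$ of $V=\KK(z)$. A linear map on $V$ acts on $\Lambda V$ factor by factor. For a functional $\ell$, let
\[
\iota_\ell(g_1\wedge\dots\wedge g_r)=\sum_{p=1}^r(-1)^{r-p}\ell(g_p)\,g_1\wedge\dots\wedge\widehat{g_p}\wedge\dots\wedge g_r.
\]
The image of $\iota_\ell$ lies in $\Lambda(\ker\ell)$, and $\iota_\ell L=L\iota_{\ell\circ L}$ for every linear map $L$. In $\Lambda V$, a congruence modulo a subspace of $V$ means a congruence modulo the ideal that it generates.

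A \emph{process} begins with $\Omega=1$ and performs steps of three kinds: \emph{opening} row $j$, which is $\Omega\mapsto f_j\wedge\Omega$; applying a linear map; and \emph{closing} row $i$, which is $\Omega\mapsto\iota_{\ell_i}\Omega$. The rows are opened in the order $n,\dots,1$ and closed in the same order, and each is opened before it is closed. The final $\Omega$ is a scalar, the \emph{value} of the process.

\subsection{Technical lemmas}

\begin{lem}\label{lem:wick}
The value of a process is the determinant of the following $n\times n$ matrix. Its $(i,j)$ entry is $0$ if row $i$ is closed before row $j$ is opened. Otherwise it is obtained from $f_j$ by applying the linear maps between these two steps and then $\ell_i$.
\end{lem}
\begin{proof}
Adjoin to $V$ basis vectors $\mathbf e_1,\dots,\mathbf e_n$, fixed by all the maps and killed by all the $\ell_i$. Replace the closing of row $i$ by the linear map $f\mapsto f+\ell_i(f)\mathbf e_i$. The new process ends with $g_1\wedge\dots\wedge g_n$, where the coefficient of $\mathbf e_i$ in $g_j$ is the stated entry. So the coefficient of $\mathbf e_1\wedge\dots\wedge\mathbf e_n$ is the determinant. On the other hand, the new closing step sends $\Omega\in\Lambda V$ to $\Omega+(\iota_{\ell_i}\Omega)\wedge\mathbf e_i$, and no other step introduces $\mathbf e_i$. So this coefficient is also the value of the original process.
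\end{proof}

For $k\ge0$, define
\[
D(i,k)=\prod_{p<i}(z-t_p)\prod_{l\le k}(z-x_l)\cdot\cO.
\]
For every $j$, this space equals $\Phi(i,j,k)\cO=\Psi(i,j,k)\cO$ and is killed by $\ell_{i,j,k}$. It shrinks as $i$ or $k$ grows. For $k\ge1$, define
\[
M(i,j,k)=\frac{1+w_ix_k}{z-x_k}\Phi(i,j,k),\qquad N(i,j,k)=\frac{\Psi(i,j,k)}{z-x_k},\qquad F(i,j,k)=\frac{\Phi(i,j,k-1)}{1-v_jz}.
\]
These will represent a cell $(i,j)$ whose largest letter is $k$, whose smallest letter is $k$, and whose next letter is at least $k$, respectively.

\begin{lem}\label{lem:position}
Let $k\ge0$ and $k'\ge1$.
\begin{enumerate}
\item If $i'\le i$ and $k'\le k$, then $M(i',j,k')\in\Phi(i,j,k)\cP$ and $N(i',j,k')\in\Psi(i,j,k)\cP$.
\item If $i'\ge i$ and $k'>k$, then $M(i',j,k')$ and $N(i',j,k')$ lie in $D(i,k)$.
\item The functionals $\ell_{i,j,l}$ with $l\ge k$ agree on $\Phi(i,j,k)\cP$.
\item If $i'\le i$ and $k'\le k$, then $\ell_{i,j,k}(M(i',j,k'))=\chi(i'=i)$.
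\end{enumerate}
\end{lem}
\begin{proof}
In (1), the quotient $M(i',j,k')/\Phi(i,j,k)$ is a scalar multiple of
\begin{equation}\label{eq:quot}
\frac1{z-x_{k'}}\prod_{i'\le p<i}\frac{1+w_{p+1}z}{z-t_p}\prod_{k'<l\le k}\frac{z+y_l}{z-x_l}\in\cP.
\end{equation}
The same holds for $N(i',j,k')/\Psi(i,j,k)$ with $w_p$ in place of $w_{p+1}$. Part (2) holds because both functions generate $D(i',k'-1)$. For (3), we have
\[
\frac{\Phi(i,j,l-1)}{\Phi(i,j,l)}=1+\frac{(1+w_iz)(x_l+y_l)}{(1-w_iy_l)(z-x_l)}\in1+(1+w_iz)\cP,
\]
and the set $1+(1+w_iz)\cP$ is closed under multiplication. So on $\Phi(i,j,k)\cP$ the difference $\ell_{i,j,l}-\ell_{i,j,k}$ is $\Res$ of a product of two elements of $\cP$, which is zero.

For (4) with $i'=i$, part (3) lets us replace $k$ by $k'$, and the residue at $x_{k'}$ is $1$. For $i'<i$, the function \eqref{eq:quot} divided by $1+w_iz$ is a product of two elements of $\cP$.
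\end{proof}

Fix a cell $(i,j)$. Write $t,w,v$ for $t_i,w_i,v_j$, and write $M_k,N_k,F_k$ for $M(i,j,k)$, $N(i,j,k)$, $F(i,j,k)$. For $\zeta\in\{y_k,s_{j-1}\}$, put
\[
F_k^\zeta=\frac{z+\zeta}{(1-w\zeta)(1-vz)}M_k.
\]
The definitions give
\begin{equation}\label{eq:left}
F_k^{y_k}=F_k,\qquad F_k^{s_{j-1}}=M(i,j-1,k),
\end{equation}
as well as
\[
F_{k+1}=\frac{z-x_k}{(1+wx_k)(1-vz)}M_k,\qquad N_k=\frac{1+wz}{(1+wx_k)(1-vz)}M_k.
\]
Comparing linear numerators, we obtain
\begin{equation}\label{eq:rec}
F_k^\zeta=F_{k+1}+\frac{x_k+\zeta}{1-w\zeta}N_k,\qquad N_k=\frac{M_k+(w+v)F_{k+1}}{1-vx_k}.
\end{equation}

Fix $m\ge1$ and $u\in[m]\cup\{\infty\}$. Here $u$ stands for the smallest letter in the cell $(i+1,j)$, and $u=\infty$ means that there is no such cell. Let $u'=\min(u,m)$. Let $J$ be the line spanned by $N(i+1,j,u)$ if $u\le m$, and let $J=D(i,m)$ if $u=\infty$. For $k\le u'$ and $\zeta$ as above, put $\bar x_l=t$ if $l=u$ and $\bar x_l=x_l$ otherwise, and put $\bar y_l=\zeta$ if $l=k$ and $\bar y_l=y_l$ otherwise. Define
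\begin{gather*}
\nu_l=\frac1{1-vx_l}\quad(l\ne u),\qquad\nu_u=\frac{1+wt}{(1-vt)(1+wx_u)},\\
\sigma(l)=\frac{\bar x_l+\bar y_l}{\nu_l(1-v\bar x_l)(1-w\bar y_l)},\qquad
\tau(S)=\nu_{\min S}\prod_{l\in S,\ l>\min S}\frac{(w+v)(\bar x_l+y_l)}{(1-v\bar x_l)(1-wy_l)}.
\end{gather*}
Then $\sigma(\min S)\tau(S)$ is the factor of \eqref{eq:wt} for the cell $(i,j)$ filled with $S\subseteq[k,u']$. Here we take $k=\max R(i,j-1)$ and $\zeta=s_{j-1}$ if the cell has a left neighbor, and $k=1$ and $\zeta=y_1$ if it has none.

\begin{lem}\label{lem:cell}
For $k,l\le u'$, we have, modulo $J$,
\begin{equation}\label{eq:cell}
F_k^\zeta\equiv\sum_{r=k}^{u'}\sigma(r)N_r,\qquad
N_l\equiv\sum_{S\subseteq[u'],\ \min S=l}\tau(S)M_{\max S}.
\end{equation}
\end{lem}
\begin{proof}
If $u=\infty$, then $F_{m+1}\in J$. If $u\le m$, then $J$ is spanned by $\frac{z-t}{1-vz}M_u$. Hence $\frac{P(z)}{1-vz}M_u\equiv\frac{P(t)}{1-vt}M_u$ for every polynomial $P$ of degree at most one. It follows that $N_u\equiv\nu_uM_u$ and $F_u^{\bar y_u}\equiv\sigma(u)N_u$. In both cases the first congruence follows by iterating the first identity in \eqref{eq:rec}.

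We prove the second congruence by downward induction on $l$. The case $l=u$ was just obtained. For $l\ne u$, we have $N_l=\nu_l(M_l+(w+v)F_{l+1})$ by \eqref{eq:rec}. If $l=u'$, then $F_{l+1}=F_{m+1}\in J$. Otherwise expand $F_{l+1}$ by the first congruence with $\zeta=y_{l+1}$, and apply the induction hypothesis to each term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}
Consider the following process. Go through the times in increasing order. At time $(j,0,-i)$, open row $i$ if it starts then, and next apply $L_{(i,j)}$ if it is defined. At time $(j,1,-i)$, apply $U_{(i,j)}$ if it is defined, and next close row $i$ if it ends then. By Lemma~\ref{lem:wick}, the value is $\det(Q_{ij})$. Each variable $\eta_c$ or $\theta_c$ occurs in only one step. So we may delete its high powers and set it equal to $1$ immediately after that step. We must show that the resulting value is $Z_\lm^{A,B}$.

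Choose $m\ge1$ at least as large as all values of $A$ and $B$. We compute modulo $D(q,m)$, where $q$ is the next row to be closed. This is legitimate because each operator applied before row $q$ is closed acts on $D(q,m)$ as a scalar, $\ell_q$ kills $D(q,m)$, and $D(q,m)\subseteq D(q-1,m)$. We claim that after column $j$,
\begin{equation}\label{eq:state}
\Omega\equiv\sum_R\wt(R)\bigwedge_iM\bigl(i,j,\max R(i,j)\bigr).
\end{equation}
Here $R$ runs over the fillings of the first $j$ columns that have letters in $[m]$ and obey the bounds, and $i$ runs increasingly over the rows that have been opened but not closed. After the last column, this is the theorem.

The claim is trivial for $j=0$. Assume it for $j-1$, and fix one term $R$. If column $j$ is empty there is nothing to do. Otherwise its lowest cell is in row $q$, and the open rows are the lowest rows of the column.

\textbf{Step 1: smallest letters in the open rows.} By \eqref{eq:left}, the factor of an open row $i$ is $F_k^{s_{j-1}}$ with $k=\max R(i,j-1)$. Expand these factors from bottom to top by the first congruence in \eqref{eq:cell}, taking for $u$ the letter just chosen in row $i+1$. We have $k\le\max R(i+1,j-1)\le u$ for $i<q$. The space $J$ may be ignored, because it is either $D(q,m)$ or spanned by another factor of the product. We obtain the sum of the products $\bigwedge_i\sigma(l_i)N(i,j,l_i)$ over all weakly increasing sequences with $\max R(i,j-1)\le l_i\le m$.

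\textbf{Step 2: lower bounds and new rows.} When $L_c$ is applied, with $c=(i,j)$, there are exactly $\nw(c)$ open rows above row $i$. Consider a product of factors $N(i',j,l_{i'})$ with weakly increasing letters, and use Lemma~\ref{lem:position}(1),(2). If $l_i>A(c)$, then $L_c$ fixes the factors with $i'\ge i$. The degree in $\eta_c$ is then at most $\nw(c)$, so nothing is deleted, and setting $\eta_c=1$ restores the product. If $l_i\le A(c)$, then each of the $\nw(c)+1$ factors with $i'\le i$ is multiplied by $\eta_c$, and the product is deleted. When $\nw(c)=0$, the choice $\eta_c=0$ has the same effect. Thus this step imposes exactly the condition $l_i>A(c)$.

If row $i$ starts at $c$, then $\eta_c=0$ and $f_i=F(i,j,\alpha_i+1)$. The operator $L_c$ fixes $f_i$ and kills $N(i,j,k)$ for $k\le\alpha_i$. By \eqref{eq:rec},
\begin{equation}\label{eq:LF}
L_cF(i,j,k)=f_i\qquad(1\le k\le\alpha_i+1).
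\end{equation}
So we may open the row with $F(i,j,1)$ instead of $f_i$. We expand this factor as in Step~1, with $k=1$ and $\zeta=y_1$, and then apply the previous paragraph.

\textbf{Step 3: the sets.} Now every row of column $j$ has a factor $N(i,j,l_i)$. Expand these factors from top to bottom by the second congruence in \eqref{eq:cell}. When row $i<q$ is expanded, $N(i+1,j,l_{i+1})$ is still a factor, so $J$ may again be ignored. We obtain one term for each way of filling column $j$ with letters in $[m]$ that extends $R$ and obeys the lower bounds. Its factors are $M(i,j,\max R(i,j))$, and its coefficient is the weight of the extended filling, since each new cell contributes $\sigma(\min S)\tau(S)$.

\textbf{Step 4: upper bounds and closed rows.} When $U_c$ is applied, with $c=(i,j)$, there are exactly $\se(c)$ open rows below row $i$. If $\max R(c)\le B(c)$, then $U_c$ fixes the factors with $i'\le i$. Otherwise it multiplies each factor with $i'\ge i$ by $\theta_c$. As in Step~2, this imposes exactly the condition $\max R(c)\le B(c)$. If row $i$ ends at $c$, then it is the lowest open row, and the letters of all the factors are now at most $\beta_i$. By Lemma~\ref{lem:position}(4), closing the row simply removes the last factor.

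This proves \eqref{eq:state}. Under the hypothesis of the last statement of the theorem, all $\eta_c$ and $\theta_c$ that occur are $0$, so that statement follows. \qed

\section{A proof of the Jacobi--Trudi formulas}\label{sec:flags}

In this section $A$ and $B$ are defined only on the first and last cells of the rows, so that $Z_\lm^{A,B}=Z_\lm^{\row(\alpha,\beta)}$. Write $L_i$ and $U_i$ for the two operators of row $i$. Then $L_i$ is a projection onto $D(i,\alpha_i)$, and $U_i$ is a projection onto $\Phi(i,\lambda_i,\beta_i)\cP$ with kernel $D(i,\beta_i)$. The only property of $\eps$ that we need is
\begin{equation}\label{eq:eps}
D(i+1,k)\subseteq D(i,k+\eps).
\end{equation}
This is clear for $\eps=0$. For $\eps=1$ it holds because $D(i,k)=z^{i-1+k}\cO$.

\subsection{Technical lemmas}
For a strip $a$, with $w=w_{i_a}$, put
\[
\gamma_a=\prod_{k\le\beta_a}\frac{1+wx_k}{1-wy_k}\prod_{r<\lambda_a}\frac1{1-ws_r},\qquad
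\gamma'_a=\prod_{k\le\alpha_a}\frac{1-wy_k}{1+wx_k}\prod_{r\le\mu_a}(1-ws_r).
\]
These scalars are nonzero, and $\gamma_a\gamma'_a=C_a$ if $\alpha_a\le\beta_a$.

\begin{lem}\label{lem:entry}
Let $a,b$ be strips with $\mu_b<\lambda_a$.
\begin{enumerate}
\item If $\alpha_b\le\beta_a$, then $\ell_a(f_b)=\gamma_a\gamma'_bH(a,b)$.
\item If $\alpha_b\ge\beta_a$ and $i_b\ge i_a$, then $\ell_a(f_b)=H(a,b)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the function whose residues define $\ell_a(f_b)$ is $\gamma_a\gamma'_bI_{ab}$. In (2), we have $f_b\in D(i_a,\beta_a)$ and $I_{ab}\in\cO$. Now use \eqref{eq:HRes}.
\end{proof}

For a defect $a$, we have $\ell_a(f_a)=C_aH(a,a)\ne0$ by \eqref{eq:Haa}. Define
\[
\Pi_a(f)=f-\frac{\ell_a(f)}{\ell_a(f_a)}f_a.
\]
If $a$ lies in row $i$ and has letter $k$, then $D(i,k-1)=\KK f_a\oplus D(i,k)$. Since $\Pi_a$ kills $f_a$ and fixes $D(i,k)$, it maps $D(i,k-1)$ into $D(i,k)$. Let $\Pi_i^-$ be the composition of the $\Pi_a$ over the left defects in row $i$, applied in increasing order of their letters. Define $\Pi_i^+$ in the same way from the right defects. An empty composition is the identity.

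\begin{lem}\label{lem:Pi}
Let the flags be feasible, and let $i<n$ satisfy $\mu_i<\lambda_{i+1}$.
\begin{enumerate}
\item If $f\in D(i+1,\alpha_{i+1})$, then $\Pi_i^-f\in D(i,\alpha_i)$ and $L_if-\Pi_i^-f\in\KK f_i$.
\item If $\ell_{i+1}(f)=0$, then $\Pi_{i+1}^+f-U_{i+1}f\in D(i,\beta_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:eps}, $f\in D(i,\alpha_{i+1}+\eps)$, and the left defects carry this space step by step into $D(i,\alpha_i)$. Thus $L_i$ fixes $\Pi_i^-f$. The difference $f-\Pi_i^-f$ is a linear combination of functions $F(i,\mu_i+1,k)$ with $k\le\alpha_i$. By \eqref{eq:LF}, $L_i$ sends it to a multiple of $f_i$.

(2) The difference $f-U_{i+1}f$ lies in $D(i+1,\beta_{i+1})$. The right defects carry this space into $D(i+1,\beta_i-\eps)$, which lies in $D(i,\beta_i)$ by \eqref{eq:eps}. We also have $\ell_{i+1}(U_{i+1}f)=\ell_{i+1}(f)=0$. By Lemma~\ref{lem:position}(3), $\ell_a(U_{i+1}f)=0$ for each right defect $a$ in row $i+1$. So $\Pi_{i+1}^+$ fixes $U_{i+1}f$, and the claim follows.
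\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z}}
We compare the process of Section~\ref{sec:bounds} with a second one. At the start of row $i$, the second process applies $\Pi_i^-$ and then opens the row. At the end of row $i$, it closes the row and then applies $\Pi_i^+$.

\begin{prop}\label{prop:second}
For feasible flags, the second process has value $Z_\lm^{\row(\alpha,\beta)}$.
\end{prop}
\begin{proof}
Let $\Omega$ and $\Omega'$ be the states of the first and second process. Let $p$ be the row opened most recently and $q$ the next row to be closed. We show by induction on time that $\Omega=\Omega'$ when no row is open, and that otherwise
\begin{equation}\label{eq:inv}
\Omega'\in\Lambda D(p,\alpha_p),\qquad\Omega\equiv\Omega'\pmod{D(q,\beta_q)}.
\end{equation}
When some row is open, we have $p\le q$ and $\mu_p<\lambda_q$. So \eqref{eq:feasible} gives
\begin{equation}\label{eq:nested}
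D(q,\beta_q)\subseteq D(p,\alpha_p).
\end{equation}

Consider the start of row $p$. If no row was open, both states are the same scalar and become the same multiple of $f_p$. Otherwise $\mu_p<\lambda_{p+1}$. By Lemma~\ref{lem:Pi}(1), the new second state lies in $\Lambda D(p,\alpha_p)$ and equals
\[
f_p\wedge\Pi_p^-\Omega'=f_p\wedge L_p\Omega'=L_p(f_p\wedge\Omega').
\]
It is congruent to $L_p(f_p\wedge\Omega)$, because $L_p$ fixes $D(q,\beta_q)$ by \eqref{eq:nested}.

Consider the end of row $q$. Since $U_q$ kills $D(q,\beta_q)$ and $\ell_q\circ U_q=\ell_q$, the new first state is
\[
\iota_{\ell_q}U_q\Omega=\iota_{\ell_q}U_q\Omega'=U_q\iota_{\ell_q}\Omega'.
\]
The new second state is $\Pi_q^+\iota_{\ell_q}\Omega'$. If no row remains open, these are equal scalars. Otherwise $\mu_{q-1}<\lambda_q$, and they are congruent modulo $D(q-1,\beta_{q-1})$ by Lemma~\ref{lem:Pi}(2), since $\iota_{\ell_q}\Omega'\in\Lambda(\ker\ell_q)$. Finally, $\Pi_q^+$ changes each vector by an element of $D(q,\beta_q)$, so it preserves $D(p,\alpha_p)$ by \eqref{eq:nested}. This proves \eqref{eq:inv}. The two values are therefore equal, and Theorem~\ref{thm:bounds} completes the proof.
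\end{proof}

For each $a\in\cS_\eps$, the second process uses $f_a$ in exactly one step and $\ell_a$ in exactly one step. These steps coincide if $a$ is a defect. Let $K_{ab}=\ell_a(f_b)$ if $f_b$ is used no later than $\ell_a$, and let $K_{ab}=0$ otherwise. Write $\Delta=\Delta_\eps$. When the defects are listed in order of use, the block $K_{\Delta\Delta}$ is triangular with diagonal entries $\ell_a(f_a)$.

Let $Q'$ be the matrix that Lemma~\ref{lem:wick} attaches to the second process. Expanding the products of the $\Pi_a$ gives
\[
Q'_{ij}=\sum_{r\ge0}(-1)^r\sum_{a_1,\dots,a_r}\frac{K_{ia_r}K_{a_ra_{r-1}}\cdots K_{a_1j}}{K_{a_1a_1}\cdots K_{a_ra_r}},
\]
where the defects $a_1,\dots,a_r$ are strictly increasing in order of use and the term for $r=0$ is $K_{ij}$. Thus $Q'$ is the Schur complement of $K_{\Delta\Delta}$ in $K$. By Proposition~\ref{prop:second},
\[
\det K=Z_\lm^{\row(\alpha,\beta)}\prod_{a\in\Delta}C_aH(a,a).
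\]
Since $\gamma_a\gamma'_a=C_a$, it remains to show that
\[
K_{ab}=\gamma_a\gamma'_b\,\chi(b\to a)\,H(a,b).
\]

If $b$ starts after $a$ ends, both sides vanish. So assume that $b$ starts no later than $a$ ends. Then $\mu_b<\lambda_a$.

\textbf{Case 1:} $\alpha_b<\beta_a$. Then $f_b$ is used no later than $\ell_a$. This is clear if the start of $b$ is earlier than the end of $a$. If the two times coincide, then $a$ and $b$ are defects of the same kind in the same row, because left defects have letters at most $\alpha_{i_a}$ and right defects have letters greater than $\beta_{i_a}$. The letter of $b$ is at most that of $a$, so the assertion holds here too. Now apply Lemma~\ref{lem:entry}(1).

\textbf{Case 2:} $\alpha_b\ge\beta_a$. By Lemma~\ref{lem:entry}(2), it suffices to show that $i_b\ge i_a$. Suppose that $i_b<i_a$. Then row $i_a$ starts before row $i_b$ starts and ends before row $i_b$ ends. So $b$ must start at the start of row $i_b$, and $a$ must end at the end of row $i_a$. By \eqref{eq:feasible}, $\alpha_b\le\alpha_{i_b}<\beta_{i_a}\le\beta_a$, a contradiction. \qed

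\subsection{Proof of Theorem~\ref{thm:Zmono}}
If $\lambda_i\le\mu_j$, then $i>j$. In this case the factors of $I_{ij}$ involving $w$ and $v$ form a polynomial in $z$ of degree $(i-1-j)+(\mu_j-\lambda_i)$. The other factors form a series in $z^{-1}$ with leading power $z^{\lambda_i-\mu_j-i+j-1}$. Only powers $z^{-2},z^{-3},\dots$ occur in the product, so $H(i,j)=0$. Hence both sides of the theorem factor over the connected components of $\lm$, and we may assume that $\mu_i<\lambda_{i+1}$ for all $i<n$.

Suppose that the flags are feasible. There are no defects, so by Theorem~\ref{thm:Z} it is enough to check that $H(i,j)=0$ unless $j\to i$. The case $\lambda_i\le\mu_j$ was just treated. If $\mu_j<\lambda_i$ and $\alpha_j\ge\beta_i$, then $j>i$ by \eqref{eq:feasible}, and Lemma~\ref{lem:entry}(2) applies.

Suppose that the flags are not feasible. We must show that the determinant vanishes. Choose $j\le i$ with $\mu_j<\lambda_i$ and $\alpha_j\ge\beta_i$ such that $i-j$ is minimal. Let $i'\le i$ and $j'\ge j$, so that $\mu_{j'}<\lambda_{i'}$. We cannot have both $j'<i'$ and $\alpha_{j'}>\beta_{i'}$. Otherwise minimality would force $(j',i')=(j,i)$, and then $\beta_{i-1}\le\beta_i+1\le\alpha_j$ would contradict minimality. Lemma~\ref{lem:entry} therefore gives
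\[
\gamma_{i'}\gamma'_{j'}H(i',j')=\ell_{i'}(f_{j'})\qquad(i'\le i,\ j'\ge j).
\]
By $(\mathrm M_\eps)$ and \eqref{eq:eps}, the spaces $D(p,\alpha_p)$ and $D(p,\beta_p)$ shrink as $p$ grows. So all these $f_{j'}$ lie in $D(j,\alpha_j)\subseteq D(j,\beta_i)$, and all these $\ell_{i'}$ kill $D(i,\beta_i)$. The quotient $D(j,\beta_i)/D(i,\beta_i)$ has dimension $i-j$. Hence the submatrix with $i'\le i$ and $j'\ge j$ has rank at most $i-j$. The whole matrix then has rank at most $(i-j)+(n-i)+(j-1)=n-1$, and its determinant is zero. \qed

\begin{thebibliography}{99}

\bibitem{AY1} A.~Adilzhan and D.~Yeliussizov.
\newblock Flagged Hamel--Goulden formulas.
\newblock arXiv:2512.13265.

\bibitem{AY2} A.~Adilzhan and D.~Yeliussizov.
\newblock Flagged Grothendieck enumerators and ribbon decomposition determinants.
\newblock arXiv:2611.14298.

\bibitem{GGL} P.~Galashin, D.~Grinberg, and G.~Liu.
\newblock Refined dual stable Grothendieck polynomials and generalized Bender--Knuth involutions.
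\newblock {\em Electron. J. Combin.}, 23(3):Paper 3.14, 2016.

\bibitem{GKL} P.~L. Guo, M.~Kang, and J.~Liu.
\newblock Hybrid Grothendieck polynomials.
\newblock arXiv:2505.19072.

\bibitem{HJKSS} B.-H. Hwang, J.~Jang, J.~S. Kim, M.~Song, and U-K. Song.
\newblock Refined canonical stable Grothendieck polynomials and their duals, Part 2.
\newblock arXiv:2404.02483.

\bibitem{IMS} S.~Iwao, K.~Motegi, and T.~Scrimshaw.
\newblock Free fermions and canonical Grothendieck polynomials.
\newblock {\em Algebr. Comb.}, 7, 2024.

\bibitem{JR} K.~Johansson and M.~Rahman.
\newblock Multitime distribution in discrete polynuclear growth.
\newblock {\em Comm. Pure Appl. Math.}, 74, 2021.

\bibitem{Kim} J.~S. Kim.
\newblock Jacobi--Trudi formulas for flagged refined dual stable Grothendieck polynomials.
\newblock {\em Algebr. Comb.}, 5, 2022. arXiv:2008.12000.

\bibitem{Kundu} S.~Kundu.
\newblock Demazure crystals for flagged set-valued reverse plane partitions.
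\newblock arXiv:2609.18151.

\bibitem{LP} T.~Lam and P.~Pylyavskyy.
\newblock Combinatorial Hopf algebras and $K$-homology of Grassmannians.
\newblock {\em Int. Math. Res. Not. IMRN}, Art. ID rnm125, 2007.

\bibitem{Mat} T.~Matsumura.
\newblock Flagged Grothendieck polynomials.
\newblock arXiv:1701.03561.

\bibitem{PW} R.~A. Proctor and M.~J. Willis.
\newblock Row bounds needed to justifiably express flagged Schur functions with Gessel--Viennot determinants.
\newblock arXiv:1701.01182.

\bibitem{Wachs} M.~L. Wachs.
\newblock Flagged Schur functions, Schubert polynomials, and symmetrizing operators.
\newblock {\em J. Combin. Theory Ser. A}, 40(2):276--289, 1985.

\end{thebibliography}
\end{document}
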